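\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\Pol}{Pol}

\begin{document}

\title{Gromov width of polygon spaces and moduli of flat connections by cross-sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

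\begin{abstract}
We compute the Gromov width of the smooth moduli spaces of flat
$SU(2)$-connections on a surface, in every genus and for all generic
boundary holonomies. In particular we obtain the width of every smooth
space of polygons in $\R^3$. This proves in general a formula that
Mandini and Pabiniak established for pentagons and some hexagons.

The balls are constructed in a principal cross-section, where the
non-abelian problem becomes a question about chords of a convex
polytope. The same method gives the width of the weight varieties of
$U(N)$ with simple spectrum.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to prove the theorem below. The {\bf Gromov
width} $w(M)$ of a symplectic $2d$-manifold $M$ is the supremum of the
numbers $a$ such that the ball $B(a)=\{z\in\C^d:\pi|z|^2\le a\}$ embeds
symplectically in $M$. Let $\cC_t\subset SU(2)$, $0\le t\le1$, be the
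conjugacy class with eigenvalues $e^{\pm i\pi t}$. For $t\in(0,1)^n$, let
$M_g(t)$ be the moduli space of flat $SU(2)$-connections on a surface of
genus $g$ with $n$ boundary circles and boundary holonomies in
$\cC_{t_1},\dots,\cC_{t_n}$. It is smooth if $t$ is {\bf generic}, that
is, if no sum $\sum\pm t_j$ is an even integer. Let $N_g$ be the moduli
space for one boundary circle with holonomy $-1$. All these spaces carry
the Atiyah--Bott form of level one. Finally, let $d_-(t)$ be the
$\ell^1$-distance from $t$ to the set of vertices of $[0,1]^n$ with odd
coordinate sum.

\begin{theorem}\label{main}
Let $n\ge1$, let $t\in(0,1)^n$ be generic, and assume that $M_g(t)$ is
not empty.
\begin{enumerate}
\item If $n\ge4$, then
$w(M_0(t))=\min_j\big\{t_j,\ 1-t_j,\ \tfrac12(d_-(t)-1)\big\}$.
\item If $g\ge1$ and $(g,n)\ne(1,1)$, then
$w(M_g(t))=\min_j\{t_j,\ 1-t_j\}$.
\item $w(N_2)=\frac12$, and $w(N_g)=1$ for $g\ge3$.
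\end{enumerate}
\end{theorem}

The cases left out are points and two-spheres. The main application is to
the space $\Pol(r)$ of closed polygons in $\R^3$ with side lengths
$r_1,\dots,r_n$, taken up to motions. It is the symplectic quotient by
$SO(3)$ of a product of spheres of areas $4\pi r_j$ \cite{KM}.

\begin{cor}\label{polygons}
If $n\ge4$, no sum $\sum\pm r_j$ vanishes, and $\Pol(r)$ is not empty, then
$$
w(\Pol(r))=2\pi\min_j\Big\{2r_j,\ \sum_{i\ne j}r_i-r_j\Big\}.
$$
\end{cor}

Few Gromov widths are known exactly in high dimensions, and most of these
belong to manifolds with a large symmetry group. After Gromov's theorem
\cite{Gr}, Grassmannians were treated by Karshon and Tolman \cite{KT} and
by Lu \cite{Lu}. For general coadjoint orbits the upper bound is due to
Caviedes Castro \cite{CC} and the lower bound to Fang, Littelmann and
Pabiniak \cite{FLP}. Bonala and Cupit-Foutou \cite{BC} bounded the width
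of a projective manifold by the areas of its minimal rational curves; see
\cite{BS} for a recent application. The formula of
Corollary~\ref{polygons} was put forward by Mandini and Pabiniak
\cite{MP}. They proved it for $n=5$, for $n=6$ under a condition on $r$,
and when $\Pol(r)$ is a projective space. They also proved the lower
bound for all hexagon spaces. To our knowledge the general case has
remained open, as has the width of the moduli spaces in arbitrary genus.

The spaces in Theorem~\ref{main} are non-abelian quotients, and in general
no torus acts on them. Our approach resembles the strategy by which Lerman,
Meinrenken, Tolman and Woodward \cite{LMTW} proved non-abelian convexity:
pass to the principal cross-section, on which the symmetry is abelian,
and then deal with the loss of compactness. Here the cross-sections glue
to a non-compact toric manifold, which is the domain of the twist flows
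of Goldman \cite{Go} and of Jeffrey and Weitsman \cite{JW}. In \cite{LMTW}
compactness is restored by symplectic cuts. We work on the non-compact
piece directly, and show that it contains a ball of capacity close to
$\rho$ whenever its polytope has a triangular system of chords of length
$\rho$. This is a symplectic counterpart of Ito's lower bound for
Seshadri constants of toric varieties \cite{I}. The chords need not meet,
unlike the axes of the diamonds used in \cite{LMS,MP}, and this freedom
makes the combinatorics manageable for all $g$ and $n$. The matching upper
bounds come from explicit rational curves.

In the last section we apply the same method in higher rank. Let
$\cO_\lambda$ be the coadjoint orbit of Hermitian matrices with spectrum
$\lambda$, with the form for which the diagonal entries generate circle
actions of period one. The {\bf weight variety} $W(\lambda,\mu)$ is its
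symplectic quotient by the diagonal torus at the level $\mu$.

\begin{theorem}\label{weight}
Let $N\ge3$ and $\lambda_1>\dots>\lambda_N$, and let $\mu$ be a regular
value in the image of the moment map. Then $w(W(\lambda,\mu))$ is the
least of the numbers
\begin{equation}\label{gapslack}
\lambda_k-\lambda_{k+1},\qquad
\lambda_1+\dots+\lambda_k-\sum_{i\in I}\mu_i
\qquad(1\le k\le N-1,\ |I|=k).
\end{equation}
\end{theorem}

\section{Background}

This section fixes notation and states the known results that we use.

\subsection{Flat connections}

Let $G=SU(2)$ and $c(x)={\rm diag}(e^{i\pi x},e^{-i\pi x})$. For
$\epsilon=\pm1$ put
$$
M^\epsilon_g(t)=\Big\{(A_i,B_i,C_j)\ :\ C_j\in\cC_{t_j},\
\prod_{i=1}^g[A_i,B_i]\prod_{j=1}^nC_j=\epsilon\Big\}\Big/G .
$$
Thus $M_g(t)=M_g^{+1}(t)$, and $N_g$ is the case $\epsilon=-1$, $n=0$.
The symplectic form $\omega$ is defined with the inner product
$-{\rm tr}(\xi\eta)/4\pi^2$. Multiplication of $C_j$ by $-1$ is a
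symplectomorphism which changes the sign of $\epsilon$ and replaces $t_j$
by $1-t_j$. We call it a {\bf flip}. When $\epsilon=-1$, generic means
that no sum $\sum\pm t_j$ is an odd integer.

\begin{theorem}[Biswas \cite{Bi}; see also \cite{AW}]\label{biswas}
Let $t\in[0,1]^n$, $n\ge2$. There are $C_j\in\cC_{t_j}$ with
$C_1\cdots C_n=1$ if and only if $d_-(t)\ge1$.
\end{theorem}

For $n=3$ the condition describes the tetrahedron
$$
\Delta=\{(x,y,z):\ |x-y|\le z,\ \ |x+y-1|\le1-z\}.
$$
In this case the solution is unique up to conjugation, because the trace
of $C_1C_2$ determines the angle between the axes of $C_1$ and $C_2$. It
is irreducible exactly over the interior of $\Delta$.

\subsection{Parabolic bundles}

Fix a compact Riemann surface $\Sigma$ of genus $g$, points
$p_1,\dots,p_n$ on it, and a line bundle $D$ with
$(-1)^{\deg D}=\epsilon$. A {\bf parabolic bundle} is a rank two bundle
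$E$ with determinant $D$, together with lines $\ell_j\subset E_{p_j}$.
The stack of parabolic bundles is irreducible. A parabolic bundle is
{\bf stable} if every line subbundle $S\subset E$ satisfies
$$
\sigma(S):=\deg E-2\deg S-\sum_{\ell_j\subset S}t_j
+\sum_{\ell_j\not\subset S}t_j>0 .
$$
For generic $t$ the number $\sigma(S)$ is never zero.

A {\bf family} over $\PP^1$ consists of a bundle $\cE$ on
$\PP^1\times\Sigma$ and line subbundles
$\cL_j\subset\cE_j:=\cE|_{\PP^1\times p_j}$ which restrict to a parabolic
bundle over each point of $\PP^1$. Write
$\disc\cE=c_2(\cE)-\frac14c_1(\cE)^2$, and define the {\bf degree} of the
family to be
\begin{equation}\label{degree}
\disc\cE+\sum_jt_j\big(\tfrac12\deg\cE_j-\deg\cL_j\big).
\end{equation}

\begin{theorem}[\cite{NS,MS,AB,BR,DW}]\label{kahler}
For generic $t$, the space $M_g^\epsilon(t)$ is the smooth projective
moduli space of stable parabolic bundles, and $\omega$ is a K\"ahler form
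on it. For a family of stable bundles, the area of the induced map
$\PP^1\to M_g^\epsilon(t)$ is the degree \eqref{degree}.
\end{theorem}

For rational $t$, the last statement says that $[\omega]$ is the Chern
class of the parabolic determinant line bundle. It extends to all generic
$t$ because $[\omega]$ is locally an affine function of $t$.

\subsection{Rational curves}

\begin{theorem}\label{curves}
Let $X$ be a smooth projective variety with a K\"ahler form. If a
non-constant rational curve of area at most $\rho$ passes through a
general point of $X$, then $w(X)\le\rho$.
\end{theorem}

This is the bound of \cite{BC}, applied to a covering family of rational
curves of least area, which is a minimal family. It combines Gromov's
monotonicity argument with the theorem of Koll\'ar and Ruan that such a
family gives a non-zero Gromov--Witten invariant with a point constraint;
see \cite[Theorem 4.2]{HLR}.

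\section{The principal cross-section}

In this section we replace the moduli space by an open subset on which a
torus acts.

Consider the flat connections on a pair of pants, framed at one point of
each boundary circle. The group $G^3$ acts on their moduli space, and the
boundary holonomies form a group-valued moment map \cite{AMM}. The role
of the principal wall of \cite{LMTW} is played by the open alcove
$c((0,1))^3$. Its preimage is the {\bf principal cross-section}
$$
Y=\Big\{(h,x)\in G^3\times(0,1)^3:\ \prod_{i=1}^3h_i\,c(x_i)\,h_i^{-1}=1\Big\}\Big/G .
$$
With $\T=\R/\Z$, the torus $\T^3$ acts on $Y$ by $h_i\mapsto h_i\,c(2s_i)$.

Let $M$ be one of the spaces in Theorem~\ref{main}. Cut the surface into
pairs of pants along curves $\gamma_1,\dots,\gamma_d$, where $d=3g-3+n$,
in such a way that no pair of pants is glued to itself. For $N_g$ we use
a closed surface, put $n=0$, and replace the relation $\prod=1$ by
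$\prod=-1$ on one pair of pants. The following is the cross-section and
gluing theorem for these spaces \cite{MW,AMM}; see also \cite{JW,HJS}.

\begin{theorem}[Cross-section]\label{cross}
The manifold $Y$ is symplectic, and $x$ is a moment map for the action of
$\T^3$. The open subset of $M$ on which no $\gamma_k$ has central
holonomy is the symplectic quotient of the product of the cross-sections
of all the pairs of pants by a torus $\T^{d+n}$. The $k$th circle acts
with opposite signs on the two sides of $\gamma_k$ and is reduced at $0$.
The circle of the $j$th boundary component is reduced at $t_j$.
\end{theorem}

Given $x\in\R^d$, label $\gamma_k$ by $x_k$ and the $j$th boundary circle
by $t_j$. Let $P$ be the polytope of all $x$ for which the three labels of
each pair of pants lie in $\Delta$. On the distinguished pair of pants of
$N_g$, one label $x_k$ is first replaced by $1-x_k$. Let
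$\Lambda\subset\Z^d$ be the lattice of integer labellings of the
$\gamma_k$ whose sum over each pair of pants is even.

\begin{proposition}\label{chart}
The manifold $M$ has an open subset symplectomorphic to
$\intr P\times(\R^d/\Lambda^*)$ with the form $\sum dx_k\wedge dy_k$.
\end{proposition}

\begin{proof}
Over a point of $\intr\Delta$ there is one triple up to conjugation, and
its centralizer is $\{\pm1\}$. The part of $Y$ over $\intr\Delta$ is
therefore a principal bundle for the quotient of $\T^3$ by
$(\frac12,\frac12,\frac12)$.

None of the inequalities that define $P$ is constant in $x$, so they are
all strict on $\intr P$. By Theorem~\ref{cross}, the part of $M$ over
$\intr P$ is a principal bundle for the residual torus, with moment map
$x$. This torus is the quotient of $\T^d$ by one element for each pair of
pants, whose entries are $\frac12$ on the adjacent curves and $0$ on the
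others. Its character lattice is $\Lambda$. The base is convex, so global
action-angle coordinates exist \cite{Du}.
\end{proof}

\begin{remark}
For polygons one can use the cross-section of \cite{LMTW} in its original
form, for the action of $SO(3)$ on the first $k$ sides. The resulting
circle actions are the bending flows of \cite{KM}.
\end{remark}

\section{Balls in non-compact toric manifolds}

We now need a way to find balls in the manifolds of
Proposition~\ref{chart}.

\begin{definition}
Let $P\subset\R^d$ be a compact convex set and $\Lambda\subset\R^d$ a
lattice. A {\bf triangular system of chords of length $\rho$} consists of
linearly independent vectors $v_1,\dots,v_d\in\Lambda$ and points
$p_k,q_k\in P$ such that
$$
q_k-p_k\in\rho\,v_k+{\rm span}_\R(v_{k+1},\dots,v_d),\qquad k=1,\dots,d.
$$
\end{definition}

\begin{theorem}\label{chords}
If $P$ has a triangular system of chords of length $\rho>0$, then
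$\intr P\times(\R^d/\Lambda^*)$ has Gromov width at least $\rho$.
\end{theorem}

\begin{proof}
Use $v_1,\dots,v_d$ as a basis. Then $\R^d/\Lambda^*$ covers $\T^d$, and
embedded balls lift to coverings, so we may assume $\Lambda=\Z^d$. The
chords span $\R^d$, so $P$ has interior points. Contracting slightly
towards one of them moves the chords into the interior. It is therefore
enough to prove the following statement.

\smallskip
{\em Let $U\subset\R^d$ be bounded, open and convex. Suppose that for each
$k$ there are two points of $U$ whose first $k-1$ coordinates agree and
whose $k$th coordinates differ by more than $a$. Then $B(a)$ embeds
symplectically in $U\times\T^d$.}
\smallskip

We argue by induction, the case $d=0$ being trivial. Choose $b>a$ for
which the hypothesis still holds, and an integer $m$ such that
$\delta=b/m$ satisfies $3\delta\le b-a$. Let $Q\subset\R^{d-1}$ be the
projection of $U$ along the last axis. By induction the ball
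$B(b)\subset\C^{d-1}$ embeds in $Q\times\T^{d-1}$.

The fiber of $U$ over $x\in Q$ is an open interval $(f(x),f(x)+l(x))$,
where $f$ is convex and $l$ is concave and positive. By hypothesis
$l(u)>b$ for some $u\in Q$. Put $Q_s=u+s(Q-u)$. Concavity gives
$l>(1-s)b$ on $Q_s$ for $0<s\le1$. By Lemma~\ref{nesting} below, there is
a symplectic embedding $z\mapsto(x(z),y(z))$ of $B(b)$ in
$Q\times\T^{d-1}$ with $x(B(j\delta))\subset Q_{j/m}$ for $j=1,\dots,m$.
Hence
\begin{equation}\label{profile}
l(x(z))>b-\delta-\pi|z|^2 .
\end{equation}

Choose a smooth function $F$ on $Q$ with $f<F<f+\delta$. Choose also an
area-preserving embedding $\zeta\mapsto(p(\zeta),q(\zeta))$ of the disc
$B(a)\subset\C$ in $\R\times(0,1)$ with
$0<p(\zeta)<\pi|\zeta|^2+\delta$. This is the standard map which takes
concentric circles to nested, almost rectangular curves \cite{T,S}. For
$\pi|z|^2+\pi|\zeta|^2\le a$ define
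$$
\Psi(z,\zeta)=\big((x,\ F(x)+p),\ (y-q\,\nabla F(x),\ q)\big)\in\R^d\times\T^d .
$$
The standard form pulls back to
$$
\Big(\sum_{i<d} dx_i\wedge dy_i-dF\wedge dq\Big)+\big(dF+dp\big)\wedge dq
=\sum_{i<d} dx_i\wedge dy_i+dp\wedge dq ,
$$
so $\Psi$ is symplectic. It is injective, because the last angle
determines the real number $q\in(0,1)$, and then $x$, $y$ and $p$ can be
recovered. Finally, by \eqref{profile},
$$
0<F(x)+p-f(x)<2\delta+a-\pi|z|^2\le b-\delta-\pi|z|^2<l(x).
$$
Thus the image of $\Psi$ lies in $U\times\T^d$.
\end{proof}

The next lemma, which was used above, is a form of the extension after
restriction principle \cite{S}. It allows us to move the center of the
ball to the place where the next chord lies.

\begin{lemma}\label{nesting}
Let $Q\subset\R^e$ be open and convex, let $u\in Q$, and put
$Q_s=u+s(Q-u)$. If $B(b)$ embeds symplectically in $Q\times\T^e$, then for
each $m$ there is a symplectic embedding which maps $B(jb/m)$ into
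$Q_{j/m}\times\T^e$ for $j=1,\dots,m$.
\end{lemma}

\begin{proof}
Let $(x,y)$ be the given embedding. For $0<s\le1$ the formula
$$
\phi_s(z)=\big(u+s(x(z/\sqrt s)-u),\ y(z/\sqrt s)\big)
$$
defines a symplectic embedding of $B(sb)$ in $Q_s\times\T^e$. We construct
embeddings $\psi_j$ of $B(b)$, for $j=m,m-1,\dots,1$, such that
$\psi_j=\phi_{j/m}$ on $B(jb/m)$, and $\psi_j$ maps $B(ib/m)$ into
$Q_{i/m}\times\T^e$ for all $i\ge j$. Start with $\psi_m=\phi_1$.

Suppose $j\ge2$. As $s$ decreases from $j/m$ to $(j-1)/m$, the
restrictions of $\phi_s$ to $B((j-1)b/m)$ form an isotopy in
$Q_{j/m}\times\T^e$. Since the ball is compact and simply connected, this
extends to a Hamiltonian isotopy with compact support in
$Q_{j/m}\times\T^e$. Its final map preserves $Q_{i/m}\times\T^e$ for all
$i\ge j$. Let $\psi_{j-1}$ be its composition with $\psi_j$. Then $\psi_1$
is the required embedding.
\end{proof}

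\section{Proof of the main theorem}

Throughout this section $M$ is one of the spaces in Theorem~\ref{main},
and $\rho$ is the value claimed for its width. By
Proposition~\ref{chart} and Theorem~\ref{chords}, the inequality
$w(M)\ge\rho$ follows once we find a triangular system of chords of
length $\rho$ in $P$. We do this in the first two subsections. The third
proves that $w(M)\le\rho$.

\subsection{Chords in genus zero}

Here
\begin{equation}\label{hyp}
\rho\le t_j\le1-\rho,\qquad d_-(t)\ge1+2\rho .
\end{equation}
For $k=2,\dots,n-2$, let $\gamma_k$ enclose the first $k$ boundary
circles, and put $x_1=t_1$, $x_{n-1}=t_n$. Then $P$ is defined by
$(x_{k-1},t_k,x_k)\in\Delta$ for $2\le k\le n-1$, and
$\Lambda=(2\Z)^{n-3}$. Let $v_k$ be twice the $k$th coordinate vector. We
must show that, for suitable $x_2,\dots,x_{k-1}$, the coordinate $x_k$ can
vary over an interval of length $2\rho$.

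For a non-empty set $K$ of indices, let $d_+(K)$ and $d_-(K)$ be the
$\ell^1$-distances from $(t_j)_{j\in K}$ to the even and to the odd
vertices of the cube. By Theorem~\ref{biswas}, a product of elements of
the classes $\cC_{t_j}$, $j\in K$, can lie in $\cC_x$ exactly when $x$
belongs to
$$
I(K)=\{x\in[0,1]:\ 1-d_-(K)\le x\le d_+(K)\}.
$$
From \eqref{hyp} we get
\begin{equation}\label{dpm}
d_\pm(K)\ge|K|\rho,\qquad d_+(K)+d_-(K)\ge1+2(|K|-1)\rho .
\end{equation}
For the second inequality, note that an even and an odd vertex differ in
some coordinate. That coordinate contributes $1$ to the sum, and every
other coordinate contributes at least $2\rho$.

Fix $k$, and put $K=\{1,\dots,k-1\}$, $L=\{k,\dots,n\}$ and
$L'=L\setminus\{k\}$, so that $|L|\ge3$. We claim that there is a number
$x$ with
\begin{equation}\label{choose}
\max\{\rho,\ 1+2\rho-d_-(L),\ 1-d_-(K)\}\le x\le
\min\{1-\rho,\ d_+(L)-2\rho,\ d_+(K)\}.
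\end{equation}
There are nine inequalities to check. Two of them are
$$
d_+(K)+d_-(L)\ge1+2\rho,\qquad d_-(K)+d_+(L)\ge1+2\rho ,
$$
and these hold because both sums are at least $d_-(t)$. The other seven
follow from $\rho\le\frac12$ and from \eqref{dpm}, which gives
$d_\pm(K)\ge\rho$, $d_+(K)+d_-(K)\ge1$, $d_\pm(L)\ge3\rho$ and
$d_+(L)+d_-(L)\ge1+4\rho$.

Since $x\in I(K)$, we can choose $x_2,\dots,x_{k-1}$ with $x_{k-1}=x$ so
that the conditions on the earlier pairs of pants hold. (For $k=2$ we have
$x=t_1$.) A value $x_k$ can be added, and completed to a point of $P$,
provided that $(x,t_k,x_k)\in\Delta$ and $x_k\in I(L')$. This means that
$$
\max\{x-t_k,\ t_k-x,\ 1-d_-(L')\}\le x_k\le
\min\{x+t_k,\ 2-x-t_k,\ d_+(L')\}.
$$
We compare each of the three upper bounds with each of the three lower
bounds. The first two upper bounds exceed the first two lower bounds by
$2t_k$, $2x$, $2-2x$ and $2-2t_k$. The last upper bound exceeds the last
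lower bound by $d_+(L')+d_-(L')-1$. We have
$$
d_\pm(L)=\min\{t_k+d_\pm(L'),\ 1-t_k+d_\mp(L')\},
$$
so each of the four remaining differences is at least $x+d_-(L)-1$ or at
least $d_+(L)-x$. By \eqref{hyp}, \eqref{dpm} and \eqref{choose}, all nine
differences are at least $2\rho$. This gives the $k$th chord.

\subsection{Chords in positive genus}

Let $m=g-1+n$. Cut the surface along $m$ non-separating curves into a
cyclic chain of $m$ pieces, of which $n$ are pairs of pants containing one
boundary circle and $g-1$ are tori with two holes. Denote the labels of
these curves by $e_1,\dots,e_m$. Cut each torus along two further curves,
with labels $u+v$ and $u-v$, into two pairs of pants, each adjacent to
both of these curves. Since $(g,n)\neq(1,1)$, no pair of pants is glued to
itself.

For a piece whose ends have labels $e,e'$, the conditions defining $P$ are
\begin{align}
&|e-e'|\le t_j,\qquad |e+e'-1|\le1-t_j
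&&\text{for a pair of pants,}\label{leg}\\
&2|v|\le\min(e,e'),\qquad |2u-1|\le1-\max(e,e')
&&\text{for a torus.}\label{bead}
\end{align}
For $N_g$, the label $e$ is replaced by $1-e$ in one of the conditions
\eqref{bead}. Note that $u=\frac12$, $v=0$ solves \eqref{bead} for all
$e,e'\in[0,1]$.

Choose $m$ linearly independent vectors in $\{\pm1\}^m$. Let
$v_1,\dots,v_m$ be the labellings with these $e$-components and with the
labels $(1,0)$ inside each torus. Let the remaining vectors be the unit
vectors in the directions $u$ and $v$ of the tori. These are the
labellings $(1,1)$ and $(1,-1)$ inside one torus. All these vectors lie in
$\Lambda$.

The projection of $P$ to the $e$-coordinates contains the cube
$[\frac{1-\rho}2,\frac{1+\rho}2]^m$. Indeed, on this cube $|e-e'|\le\rho$
and $|e+e'-1|\le\rho$, so \eqref{leg} holds. The long diagonals of the
cube give the first $m$ chords.

By \eqref{bead}, for fixed $e,e'$ the coordinate $u$ ranges over an
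interval of length $1-\max(e,e')$, and $v$ over an interval of length
$\min(e,e')$. If $n\ge1$ or $M=N_2$, then $\rho\le\frac12$, and all the
remaining chords are found at $e_1=\dots=e_m=\frac12$. Suppose instead
that $M=N_g$ with $g\ge3$. Then $m\ge2$ and there are no conditions
\eqref{leg}, so the two end labels of any given torus can be prescribed
independently. Taking both equal to $0$ gives a chord of length $1$ in the
direction $u$. Taking both equal to $1$ gives a chord of length $1$ in the
direction $v$. This completes the proof that $w(M)\ge\rho$.

\subsection{The upper bounds}

By Theorems~\ref{kahler} and~\ref{curves}, we need a non-constant rational
curve of area at most $\rho$ through a general point of $M$.

We use elementary modifications. Let $Z$ be a fiber of either projection
of $\PP^1\times\Sigma$, and let $\cE'$ be the kernel of a surjection from
$\cE$ to a line bundle $R$ on $Z$. Since $Z^2=0$, we have
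$c_1(\cE')=c_1(\cE)-Z$ and ${\rm ch}_2(\cE')={\rm ch}_2(\cE)-\deg R$.
Therefore
\begin{equation}\label{modify}
\disc\cE'=\disc\cE+\deg R-\tfrac12\deg\cE|_Z .
\end{equation}

\begin{lemma}\label{langton}
Suppose that the general member of a family over $\PP^1$ is stable. Then
the induced rational curve in $M_g^\epsilon(t)$ has area at most the
degree of the family.
\end{lemma}

\begin{proof}
Let the member $E$ over $s\in\PP^1$ be unstable, with destabilizing
subbundle $S$. Replace $\cE$ by the kernel of $\cE\to E/S$. Then $\cL_j$
is unchanged if $\ell_j\subset S$, and is replaced by $\cL_j(-s)$
otherwise. Each $\deg\cE_j$ drops by one. By \eqref{modify}, the degree
\eqref{degree} changes by $\frac12\sigma(S)<0$. After finitely many such
steps all members are stable, by Langton's theorem \cite{La} in its
parabolic form \cite[\S3]{MS}. Now apply Theorem~\ref{kahler}.
\end{proof}

\noindent{\em The bounds $t_j$ and $1-t_j$.} Let $n\ge1$. Using flips and
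relabelling, it suffices to prove $w(M_g^\epsilon(t))\le t_1$ for both
values of $\epsilon$. In cases 1 and 2 of the theorem we have
$2g-2+(n-1)>0$. Hence, for suitable weights, there are stable parabolic
bundles with $n-1$ marked points, and these have only scalar
automorphisms. By irreducibility of the stack, for a general point
$(E,\ell_1,\dots,\ell_n)$ of the moduli space the bundle
$(E,\ell_2,\dots,\ell_n)$ has only scalar automorphisms.

Let $\ell_1$ vary in $\PP(E_{p_1})$, keeping the rest fixed. The members
of this family are pairwise non-isomorphic. Since $\cL_1=\cO(-1)$, its
degree is $t_1$. Lemma~\ref{langton} gives the required curve.

\medskip
\noindent{\em The bound $\frac12(d_-(t)-1)$ for $g=0$.} After an even
number of flips, we may assume that the odd vertex nearest to $t$ is
$(1,0,\dots,0)$. Then $d_-(t)-1=\sum_{j\ge2}t_j-t_1$. At a general point
of $M$ the bundle $E$ is trivial and the lines are distinct, say
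$\ell_1=[1:0]$ and $\ell_j=[a_j:1]$ for $j\ge2$. Since $n\ge4$, we can
choose $b\in\C^{n-1}$ outside the span of $a$ and $(1,\dots,1)$.

Let $\cE$ be the pull-back of $\cO(1)\oplus\cO$ from the parameter line,
whose homogeneous coordinates we call $s_0,s_1$. Let $\cL_1=\cO(1)$, and
for $j\ge2$ let $\cL_j\cong\cO$ be spanned by the section
$(a_js_0+b_js_1,1)$. The configurations $a+sb$ are pairwise inequivalent
under affine maps of $\C$, so the family is not constant. Its degree is
$-\frac12t_1+\frac12\sum_{j\ge2}t_j$, as required.

\medskip
\noindent{\em The spaces $N_g$.} Take $\deg D=1$ and a point $p\in\Sigma$.
Let $V$ be a stable bundle with determinant $D(p)$, and consider the
kernels of the surjections $V\to\C_p$. They form a family over $\PP^1$,
the Hecke curve of \cite{NR}. A line subbundle of $V$ has degree at most
$0$, so all these kernels are stable. By \eqref{modify} with $R=\cO(1)$,
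the curve has area $1$; in particular it is not constant. Every $E\in N_g$
is such a kernel for some bundle $V$. By irreducibility of the stack, $V$
can be taken stable when $E$ is general. Thus $w(N_g)\le1$.

For $g=2$, every $E\in N_2$ has a line subbundle $S$ of degree $0$
\cite{N}. The non-split extensions of $S^{-1}D$ by $S$ are stable, and are
parametrized by $\PP H^1(S^2D^{-1})=\PP^1$. The universal extension has
subbundle $\cO(1)\boxtimes S$ and quotient $S^{-1}D$. If $h$ and $h'$ are
the point classes of $\PP^1$ and $\Sigma$, its degree is
$-\frac14(h-h')^2=\frac12$. Thus $w(N_2)\le\frac12$. This proves
Theorem~\ref{main}.\qed

\begin{proof}[Proof of Corollary~\ref{polygons}]
By a theorem of Jeffrey \cite[Theorem 6.6]{J}, for small $\eta>0$ the
space $\Pol(r)$, with its form multiplied by $\eta$, is symplectomorphic
to $M_0(t)$, where $t=4\pi\eta r$. For small $t$ we have $t_j<1-t_j$, and
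the nearest odd vertex is a coordinate vector. Hence
$d_-(t)-1=\min_j(\sum_{i\ne j}t_i-t_j)$. Now apply part 1 of
Theorem~\ref{main} and divide by $\eta$.
\end{proof}

\section{Weight varieties}

In this section we prove Theorem~\ref{weight}. Let $\rho$ be the least of
the numbers \eqref{gapslack}. We call those of the first kind {\bf gaps}
and those of the second kind {\bf slacks}.

Taking principal cross-sections successively for
$U(N-1)\supset\dots\supset U(1)$ gives the Gelfand--Cetlin system
\cite{GS}. Its action variables are the eigenvalues of the leading
principal submatrices. They form a triangular array with top row
$\lambda$ and interlacing rows, and the lattice is the standard one. The
sum of the $k$th row is the sum of the first $k$ diagonal entries.

Let $P(\lambda,\mu)$ be the polytope of arrays with row sums
$\mu_1+\dots+\mu_k$, and let $\Lambda$ be the lattice of integer arrays
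with zero row sums. Reducing by the diagonal torus, we see that
$W(\lambda,\mu)$ contains the toric manifold associated with
$P(\lambda,\mu)$ and $\Lambda$, as in Proposition~\ref{chart}. By the
Schur--Horn theorem, $P(\lambda,\mu)$ is non-empty exactly when all slacks
are non-negative. The lower bound therefore follows from
Theorem~\ref{chords} and the next lemma.

\begin{lemma}
If all gaps and slacks are at least $\rho$, then $P(\lambda,\mu)$ has a
triangular system of chords of length $\rho$.
\end{lemma}

\begin{proof}
We use induction on $N$. For $N=2$ the polytope is a point. Let $m=N-1\ge2$
and $\mu'=(\mu_1,\dots,\mu_m)$. Choose $j$ with
$\lambda_{j+1}\le\mu_N\le\lambda_j$, and consider the row
$$
\nu=(\lambda_1,\dots,\lambda_{j-1},\ \lambda_j+\lambda_{j+1}-\mu_N,\
\lambda_{j+2},\dots,\lambda_N).
$$
It interlaces $\lambda$, and its gaps are at least $\rho$. The slack of
$(\nu,\mu')$ for a set $I$ equals the slack of $(\lambda,\mu)$ for $I$ if
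$|I|<j$, and for $I\cup\{N\}$ if $|I|\ge j$. By induction,
$P(\nu,\mu')\subset P(\lambda,\mu)$ has a triangular system. We place
these chords last. It remains to find a triangular system for the
projection of $P(\lambda,\mu)$ to row $m$.

Transfer an amount at most $\rho$ from entries of $\nu$ to later entries.
This lowers each slack by at most $\rho$, so the new row lies in the
projection as long as it interlaces $\lambda$. Each entry $\nu_i$ with
$i<j$ can be lowered by $\rho$, and each entry $\nu_l$ with $l>j$ can be
raised by $\rho$.

If $j=1$, then $\nu_1-\lambda_2=\lambda_1-\mu_N\ge\rho$, and we use the
transfers from $\nu_1$ to the other entries. If $j=m$, then
$\lambda_m-\nu_m=\mu_N-\lambda_N\ge\rho$, and we use the transfers to
$\nu_m$. If $1<j<m$, the transfers from $i<j$ to $l>j$ span all the
directions in which $\nu_j$ is constant, and we choose a basis among them.
One more chord is needed, and we place it first. One of its ends is
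obtained by transferring $\alpha=\min(\rho,\lambda_j-\nu_j)$ from $\nu_1$
to $\nu_j$. The other is obtained by transferring $\rho-\alpha$ from
$\nu_j$ to $\nu_m$. The $j$th entries of the two ends differ by $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weight}]
Only the upper bound remains. Normalize $\lambda_N=0$. The diagonal torus
has connected stabilizers, so $W=W(\lambda,\mu)$ is smooth. It is a
geometric invariant theory quotient of the flag variety \cite{Ki}. As
$(\lambda,\mu)$ varies in a chamber of regular values, this projective
variety stays the same and its K\"ahler class varies linearly.

Consider a flag of subbundles
$\cV_1\subset\dots\subset\cV_{N-1}\subset\bigoplus_i\cO(n_i)$ on $\PP^1$
whose general fiber is stable. We claim that the induced curve in $W$ has
area at most
\begin{equation}\label{flagdeg}
\sum_i\mu_in_i-\sum_k(\lambda_k-\lambda_{k+1})\deg\cV_k .
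\end{equation}
By linearity and density, it suffices to check this for large multiples of
integral points of the chamber. Then $W$ is embedded by the polynomials in
the Pl\"ucker coordinates that have weight $\mu$ and have degree
$\lambda_k-\lambda_{k+1}$ in those of size $k$. They pull back to sections
of a line bundle of degree \eqref{flagdeg}, and removing base points can
only lower the degree. This proves the claim.

Let $V_\bullet$ be a general flag. Take all $n_i=0$, and let $V_k$ move in
the pencil between $V_{k-1}$ and $V_{k+1}$. Then \eqref{flagdeg} is the
$k$th gap. The curve in $W$ is not constant. Indeed, since $N\ge3$, some
general subspace $V_j$ stays fixed, and the only diagonal matrices that
preserve it are scalars.

Next let $|I|=k$. Then $V_k$ is the graph of a map
$Z_0:\C^I\to\C^{I^c}$, and the rest of the flag is determined by general
flags in $\C^I$ and in $\C^{I^c}$. Keep these two flags fixed. Take
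$n_i=-1$ for $i\in I$ and $n_i=0$ otherwise, and let $\cV_k$ be the graph
of $s_0Z_0+s_1Z_1$. Here $Z_1$ is any map not proportional to $Z_0$; one
exists because $k(N-k)\ge2$. Then $\deg\cV_j=-\min(j,k)$, so
\eqref{flagdeg} is the slack of $I$. A diagonal matrix that preserves the
two flags is scalar on $\C^I$ and on $\C^{I^c}$, and so can only rescale
the map. Hence this curve is not constant either.
Theorem~\ref{curves} now gives $w(W)\le\rho$.
\end{proof}

\begin{thebibliography}{LMTW}

\bibitem[AW]{AW} S. Agnihotri and C. Woodward, Eigenvalues of products of
unitary matrices and quantum Schubert calculus, {\em Math. Res. Lett.}
{\bf 5} (1998), 817--836.

\bibitem[AMM]{AMM} A. Alekseev, A. Malkin and E. Meinrenken, Lie group
valued moment maps, {\em J. Differential Geom.} {\bf 48} (1998), 445--495.

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, The Yang--Mills equations over
Riemann surfaces, {\em Philos. Trans. Roy. Soc. London A} {\bf 308}
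(1983), 523--615.

\bibitem[Bi]{Bi} I. Biswas, A criterion for the existence of a parabolic
stable bundle of rank two over the projective line, {\em Internat. J.
Math.} {\bf 9} (1998), 523--533.

\bibitem[BR]{BR} I. Biswas and N. Raghavendra, Determinants of parabolic
bundles on Riemann surfaces, {\em Proc. Indian Acad. Sci. Math. Sci.}
{\bf 103} (1993), 41--71.

\bibitem[BC]{BC} N. C. Bonala and S. Cupit-Foutou, A note on the Gromov
width of toric manifolds, {\tt arXiv:2211.04378}.

\bibitem[BS]{BS} N. C. Bonala and Y. Singh, The Gromov width of
generalized Bott--Samelson manifolds, {\tt arXiv:2608.04544}.

\bibitem[CC]{CC} A. Caviedes Castro, Upper bound for the Gromov width of
coadjoint orbits of compact Lie groups, {\em J. Lie Theory} {\bf 26}
(2016), 821--860.

\bibitem[DW]{DW} G. Daskalopoulos and R. Wentworth, Geometric quantization
for the moduli space of vector bundles with parabolic structure, in
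{\em Geometry, Topology and Physics} (Campinas, 1996), de Gruyter, 1997.

\bibitem[Du]{Du} J. J. Duistermaat, On global action-angle coordinates,
{\em Comm. Pure Appl. Math.} {\bf 33} (1980), 687--706.

\bibitem[FLP]{FLP} X. Fang, P. Littelmann and M. Pabiniak, Simplices in
Newton--Okounkov bodies and the Gromov width of coadjoint orbits,
{\em Bull. London Math. Soc.} {\bf 50} (2018), 202--218.

\bibitem[Go]{Go} W. Goldman, Invariant functions on Lie groups and
Hamiltonian flows of surface group representations, {\em Invent. Math.}
{\bf 85} (1986), 263--302.

\bibitem[Gr]{Gr} M. Gromov, Pseudo holomorphic curves in symplectic
manifolds, {\em Invent. Math.} {\bf 82} (1985), 307--347.

\bibitem[GS]{GS} V. Guillemin and S. Sternberg, The Gelfand--Cetlin system
and quantization of the complex flag manifolds, {\em J. Funct. Anal.}
{\bf 52} (1983), 106--128.

\bibitem[HLR]{HLR} J. Hu, T.-J. Li and Y. Ruan, Birational cobordism
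invariance of uniruled symplectic manifolds, {\em Invent. Math.}
{\bf 172} (2008), 231--275.

\bibitem[HJS]{HJS} J. Hurtubise, L. Jeffrey and R. Sjamaar, Group-valued
implosion and parabolic structures, {\em Amer. J. Math.} {\bf 128} (2006),
167--214.

\bibitem[I]{I} A. Ito, Seshadri constants via toric degenerations,
{\em J. Reine Angew. Math.} {\bf 695} (2014), 151--174.

\bibitem[J]{J} L. Jeffrey, Extended moduli spaces of flat connections on
Riemann surfaces, {\em Math. Ann.} {\bf 298} (1994), 667--692.

\bibitem[JW]{JW} L. Jeffrey and J. Weitsman, Toric structures on the
moduli space of flat connections on a Riemann surface: volumes and the
moment map, {\em Adv. Math.} {\bf 106} (1994), 151--168.

\bibitem[KM]{KM} M. Kapovich and J. Millson, The symplectic geometry of
polygons in Euclidean space, {\em J. Differential Geom.} {\bf 44} (1996),
479--513.

\bibitem[KT]{KT} Y. Karshon and S. Tolman, The Gromov width of complex
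Grassmannians, {\em Algebr. Geom. Topol.} {\bf 5} (2005), 911--922.

\bibitem[Ki]{Ki} F. Kirwan, {\em Cohomology of Quotients in Symplectic and
Algebraic Geometry}, Princeton University Press, 1984.

\bibitem[La]{La} S. Langton, Valuative criteria for families of vector
bundles on algebraic varieties, {\em Ann. of Math.} {\bf 101} (1975),
88--110.

\bibitem[LMS]{LMS} J. Latschev, D. McDuff and F. Schlenk, The Gromov width
of 4-dimensional tori, {\em Geom. Topol.} {\bf 17} (2013), 2813--2853.

\bibitem[LMTW]{LMTW} E. Lerman, E. Meinrenken, S. Tolman and C. Woodward,
Non-abelian convexity by symplectic cuts, {\em Topology} {\bf 37} (1998),
245--259, {\tt dg-ga/9603015}.

\bibitem[Lu]{Lu} G. Lu, Gromov--Witten invariants and pseudo symplectic
capacities, {\em Israel J. Math.} {\bf 156} (2006), 1--63.

\bibitem[MP]{MP} A. Mandini and M. Pabiniak, On the Gromov width of
polygon spaces, {\em Transform. Groups} {\bf 23} (2018), 149--183,
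{\tt arXiv:1501.00298}.

\bibitem[MS]{MS} V. B. Mehta and C. S. Seshadri, Moduli of vector bundles
on curves with parabolic structures, {\em Math. Ann.} {\bf 248} (1980),
205--239.

\bibitem[MW]{MW} E. Meinrenken and C. Woodward, Hamiltonian loop group
actions and Verlinde factorization, {\em J. Differential Geom.} {\bf 50}
(1998), 417--469.

\bibitem[N]{N} M. Nagata, On self-intersection number of a section on a
ruled surface, {\em Nagoya Math. J.} {\bf 37} (1970), 191--196.

\bibitem[NR]{NR} M. S. Narasimhan and S. Ramanan, Geometry of Hecke cycles
I, in {\em C. P. Ramanujam, a Tribute}, Springer, 1978, 291--345.

\bibitem[NS]{NS} M. S. Narasimhan and C. S. Seshadri, Stable and unitary
vector bundles on a compact Riemann surface, {\em Ann. of Math.} {\bf 82}
(1965), 540--567.

\bibitem[S]{S} F. Schlenk, {\em Embedding Problems in Symplectic
Geometry}, de Gruyter, 2005.

\bibitem[T]{T} L. Traynor, Symplectic packing constructions,
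{\em J. Differential Geom.} {\bf 42} (1995), 411--429.

\end{thebibliography}
\end{document}
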